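\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\res}{res}

\title[A direct proof of Stachel's conjecture]{A direct proof of Stachel's conjecture\\ on Kokotsakis polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stachel's conjecture says that the polynomial system of a flexible Kokotsakis polyhedron with quadrilateral base has a reducible resultant. Erofeev and Ivanov proved it by factoring the resultant for the orthodiagonal anti-involutive type, the one case left by Izmestiev's classification. We give a short proof of the whole conjecture that uses no classification. One polynomial identity shows that irreducible proportional resultants come from quadratic equations with proportional discriminants, and the conjecture follows by counting degrees. We also recover the factorization of Erofeev and Ivanov as a difference of two squares.
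\end{abstract}

\maketitle

\section{Introduction}

Take a planar quadrilateral $A_1A_2A_3A_4$ in $\R^3$, hinge a planar quadrilateral to each of its sides, and fill the four corners with triangles. The result is a \emph{Kokotsakis polyhedron} with \emph{base} $A_1A_2A_3A_4$. It is \emph{flexible} if its dihedral angles can vary while its faces stay rigid. The first flexible families go back to Kokotsakis \cite{Kok} and to Sauer and Graf \cite{SG}.

Denote the exterior dihedral angles at $A_1A_2$, $A_2A_3$, $A_3A_4$, $A_4A_1$ by $\varphi,\psi_2,\theta,\psi_1$, and put
\[
z=\tan\frac\varphi2,\qquad y=\tan\frac{\psi_2}2,\qquad u=\tan\frac\theta2,\qquad x=\tan\frac{\psi_1}2 .
\]
Each vertex $A_i$ imposes a biquadratic equation $P_i=0$, found by Bricard \cite{Bri}:
\begin{equation}\label{eq:system}
P_1(z,x)=0,\qquad P_2(z,y)=0,\qquad P_3(u,y)=0,\qquad P_4(u,x)=0 .
\end{equation}
Eliminating the variable shared by two adjacent vertices gives the resultants $R_{12}(x,y)$, $R_{34}(x,y)$, $R_{14}(z,u)$ and $R_{23}(z,u)$. Elimination was applied to these polyhedra by Karpenkov \cite{Kar} and Stachel \cite{Sta}, and Nawratil \cite{Naw1,Naw2} determined when such a resultant factors. Stachel's conjecture is that flexibility forces a resultant to factor. The statement must allow a choice of the edge: the edge $A_1A_2$ cannot be prescribed, as we recall in Section~\ref{sec:example}.

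Erofeev and Ivanov \cite{EI} proved the conjecture in two steps. First, Izmestiev's classification of all flexible Kokotsakis polyhedra with quadrilateral base \cite{Izm} leaves only the \emph{orthodiagonal anti-involutive} (OAI) type as a possible counterexample. Second, $R_{12}$ is reducible for this type. Nearly all the length of this proof lies in the first step, which rests on a case analysis of branched covers in a paper of over ninety pages. We know of no earlier proof that avoids it.

Here we prove the conjecture directly, using only that $P_i$ consists of a non-zero mixed term and a part that is even in each variable. We need neither elliptic functions nor the division of spherical quadrilaterals and their couplings into types. Comparing discriminants is an idea of Bricard \cite{Bri}, and it appears in \cite{Izm,EI} as a comparison of branch sets. Degrees of field extensions were used to study \eqref{eq:system} by Liu, Ouyang and Michels \cite{LOM}. The new ingredient is identity \eqref{eq:key} and its use in Lemma~\ref{lem:disc}.

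Section~\ref{sec:def} fixes the notation. The conjecture is Theorem~\ref{thm:stachel} of Section~\ref{sec:stachel}. In Section~\ref{sec:oai} we prove the remaining assertion of the theorem of Erofeev and Ivanov, the reducibility of $R_{12}$ for the OAI type; their parameterizations of this type are not discussed. Section~\ref{sec:example} contains an example, and Bricard's equation is derived in the Appendix.

\section{Definitions}\label{sec:def}

\subsection{Bricard polynomials}
A \emph{Bricard polynomial} is a polynomial with complex coefficients of the form
\[
P(t,w)=c_{22}t^2w^2+c_{20}t^2+c_{02}w^2+2tw+c_{00}.
\]
This class is invariant under the exchange of $t$ and $w$. After multiplication by non-zero constants, all $P_i$ in \eqref{eq:system} belong to it (see the Appendix). We write
\[
P_i(t,w)=a_i(w)\,t^2+2wt+b_i(w),\qquad \Delta_i(w)=w^2-a_i(w)b_i(w).
\]
Thus $a_i,b_i$ are even polynomials of degree at most two, and $4\Delta_i$ is the discriminant of $P_i$ in~$t$. Their argument is $x$ for $i=1,4$ and $y$ for $i=2,3$.

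A \emph{non-trivial solution} of \eqref{eq:system} is an irreducible complex algebraic curve of solutions on which none of $x,y,z,u$ is constant. As in \cite{EI}, we consider flexions that run along such a curve. The other flexions are dealt with in Remark~\ref{rem:trivial}.

\subsection{Resultants}
We put
\[
R_{12}=\res_z(P_1,P_2),\quad R_{34}=\res_u(P_4,P_3),\quad R_{14}=\res_x(P_1,P_4),\quad R_{23}=\res_y(P_2,P_3),
\]
where
\begin{equation}\label{eq:res}
\res_t(at^2+bt+c,\ a't^2+b't+c')=(ac'-a'c)^2-(ab'-a'b)(bc'-b'c).
\end{equation}
Each resultant has degree at most four in each variable. Reducibility is understood over $\C$ unless stated otherwise, and the zero polynomial counts as reducible.

The resultant is expressed in the usual way through the roots $t_j$ of $P_1(\,\cdot\,,x)$ in an extension of $\C(x)$:
\begin{equation}\label{eq:roots}
R_{12}=
\begin{cases}
a_1^2\,P_2(t_1,y)\,P_2(t_2,y), & \text{if } a_1\ne0,\\
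4x^2a_2\,P_2(t_1,y), & \text{if } a_1=0.
\end{cases}
\end{equation}
The same holds for the other three resultants. We also use Gauss's lemma: an irreducible polynomial in $\C[x,y]$ that involves $y$ is irreducible in $\C(x)[y]$.

\subsection{Orthodiagonal anti-involutive type}
For a polyhedron of the OAI type, the equations \eqref{eq:system} have the form
\begin{equation}\label{eq:oai}
(t^2+\lambda_i)(w^2+\mu_i)-\nu_i\,tw=0
\end{equation}
with non-zero real $\lambda_i,\mu_i,\nu_i$. In terms of $n_i=\nu_i^2/(\lambda_i\mu_i)$, the relations that define the type \cite[Section~2]{EI} are
\begin{equation}\label{eq:oairel}
\begin{gathered}
\lambda_1=-\lambda_2,\qquad \mu_2=-\mu_3,\qquad \lambda_3=-\lambda_4,\qquad \mu_4=-\mu_1,\\
n_1=n_3,\qquad n_2=n_4,\qquad n_1+n_2=16 .
\end{gathered}
\end{equation}
They play no role in Section~\ref{sec:stachel}.

\section{Stachel's conjecture}\label{sec:stachel}

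\begin{thm}\label{thm:stachel}
Let $P_1,\dots,P_4$ be Bricard polynomials for which system \eqref{eq:system} has a non-trivial solution. Then at least one of the four resultants is reducible. More precisely:
\begin{enumerate}
\item[(a)] if $R_{12}$ and $R_{34}$ are irreducible, then $u$ is a linear fractional function of $z$ on the solution, and $R_{14}$ or $R_{23}$ is reducible;
\item[(b)] if $R_{12}$ is irreducible and of degree four in each variable, then both $R_{14}$ and $R_{23}$ are reducible.
\end{enumerate}
\end{thm}

Assertion (b) corresponds to the wording of the conjecture in \cite[Subsection~7.3.7]{LOM}. Assertion (a) also covers the degenerate cases in which the degree drops.

\subsection{An identity for the resultant}
Put
\[
S=a_1b_2+a_2b_1,\qquad T=a_1b_2-a_2b_1 .
\]
Both are even in $x$ and in $y$. By \eqref{eq:res},
\begin{equation}\label{eq:R}
\begin{aligned}
R_{12}&=T^2+4(a_2x-a_1y)(b_2x-b_1y)\\
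&=T^2+4a_2b_2x^2+4a_1b_1y^2-4xyS .
\end{aligned}
\end{equation}
We complete the square with a free parameter. For every $k\in\C$,
\begin{equation}\label{eq:key}
kR_{12}=(kS-2xy)^2-4(x^2-ka_1b_1)(y^2-ka_2b_2)-k(k-1)T^2 .
\end{equation}
Indeed, on the right-hand side the terms without $k$ cancel, the coefficient of $k$ is \eqref{eq:R}, and the coefficient of $k^2$ is $S^2-4a_1b_1a_2b_2-T^2=0$.

\subsection{Proportional resultants}

\begin{lem}\label{lem:nondeg}
If $R_{12}$ is irreducible, then $T\neq0$, and neither $\Delta_1$ nor $\Delta_2$ is the square of an even polynomial. In particular, $\Delta_1\Delta_2\ne0$.
\end{lem}

\begin{proof}
If $T=0$, then \eqref{eq:R} writes $R_{12}$ as a product of two polynomials vanishing at the origin. Suppose that $\Delta_1=e^2$ with $e$ even. Then $a_1b_1=x^2-e^2\neq0$, so $P_1$ has the non-zero roots $t_{1,2}=(-x\pm e)/a_1$ in $\C(x)$. Each factor $P_2(t_j,y)$ in \eqref{eq:roots} lies in $\C(x)[y]$ and contains the term $2t_jy$. This contradicts Gauss's lemma. The case of $\Delta_2$ is symmetric.
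\end{proof}

\begin{lem}\label{lem:disc}
If $R_{12}$ is irreducible and $R_{34}=kR_{12}$ for a constant $k\neq0$, then $\Delta_4=c\,\Delta_1$ and $\Delta_3=c^{-1}\Delta_2$ for a constant $c\ne0$.
\end{lem}

\begin{proof}
By \eqref{eq:R}, the part of $R_{12}$ that is odd in $x$ equals $-4xyS$. Comparing odd parts therefore gives $a_4b_3+a_3b_4=kS$. Identity \eqref{eq:key}, written for the pair $P_4,P_3$ with the parameter equal to $1$, now reads
\[
R_{34}=(kS-2xy)^2-4\Delta_4\Delta_3 .
\]
We subtract this from \eqref{eq:key}. With $f=x^2-ka_1b_1$ and $g=y^2-ka_2b_2$, the result is
\begin{equation}\label{eq:rank}
\Delta_4(x)\Delta_3(y)=f(x)g(y)+\tfrac14k(k-1)\,T^2 .
\end{equation}
For $k=1$ this says $\Delta_4(x)\Delta_3(y)=\Delta_1(x)\Delta_2(y)\neq0$, which is the assertion.

Suppose that $k\ne1$, and write $T=p(x)y^2+q(x)$. By \eqref{eq:rank}, the three coefficients $p^2$, $2pq$, $q^2$ of $T^2$ lie in the linear span of $\Delta_4$ and $f$, so they are linearly dependent. A binary quadratic form splits over $\C$, so $p$ and $q$ are linearly dependent as well. Hence $T=r(x)s(y)$ with even polynomials $r,s$, which are non-zero by Lemma~\ref{lem:nondeg}.

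If $f$ is a constant multiple of $r^2$, then by \eqref{eq:rank} so is $\Delta_4$, unless $\Delta_3=0$. Otherwise we apply to \eqref{eq:rank} a linear functional on $\C[x]$ that vanishes at $f$ but not at $r^2$, and find that $\Delta_3$ is a constant multiple of $s^2$. In every case $\Delta_3$ or $\Delta_4$ is the square of an even polynomial. This contradicts Lemma~\ref{lem:nondeg} for $R_{34}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stachel}}

\begin{proof}
We regard $x,y,z,u$ as elements of the function field of the non-trivial solution, and use $Y,U$ for indeterminates. Each of the four elements is transcendental over $\C$. Of two elements that occur in the same equation of \eqref{eq:system}, each has degree at most two over the field generated by the other.

(a) The irreducible polynomials $R_{12}$ and $R_{34}$ vanish on a common curve, so they are proportional, and Lemma~\ref{lem:disc} applies. By the quadratic formula, $\C(x,z)=\C(x,\sqrt{\Delta_1})$; if $a_1=0$, both fields are $\C(x)$. The same is true at the other vertices. Therefore
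\[
L:=\C(x,z)=\C(x,u),\qquad M:=\C(y,z)=\C(y,u).
\]

We claim that $L\cap M=\C(z)$. Both fields have degree at most two over $\C(z)$. So if the claim fails, then $L=M$ and $P_2(z,Y)$ has degree two in $Y$. Let $m=[L:\C(x)]\in\{1,2\}$. By \eqref{eq:roots}, each of the $m$ conjugates of $z$ over $\C(x)$ contributes a quadratic factor to $R_{12}(x,Y)$. This polynomial is irreducible over $\C(x)$ and has the root $y$, so $y$ has degree at least $2m$ over $\C(x)$. This is impossible for $y\in L$, and the claim follows.

The same argument with $R_{34}$ gives $L\cap M=\C(u)$. Thus $\C(u)=\C(z)$, that is, $u$ is a linear fractional function of $z$.

Since $R_{34}\neq0$, one of $a_3,a_4$ is non-zero. Suppose that $a_4\ne0$. By the analogue of \eqref{eq:roots}, $R_{14}(z,U)$ is divisible by the quadratic polynomial $P_4(U,x)$. So it is zero or has degree at least two in $U$, and it has the root $u\in\C(z)$. By Gauss's lemma, $R_{14}$ is reducible. Likewise, $R_{23}$ is reducible if $a_3\ne0$.

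(b) Now $y$ has degree four over $\C(x)$, so $u$ has degree two over $\C(x)$. Hence $a_4\ne0$, and $R_{34}\ne0$ by \eqref{eq:roots}. Symmetrically, $a_3\ne0$. The irreducible polynomial $R_{12}$ divides $R_{34}$ and has the largest possible degree in each variable, so $R_{34}$ is irreducible too. The proof of (a) shows that both $R_{14}$ and $R_{23}$ are reducible.
\end{proof}

\begin{rem}\label{rem:trivial}
Suppose that some, but not all, of the four angles stay constant during a flexion. Then at some vertex one angle is constant and the other varies; say $x=x_0$, possibly infinite, while $z$ varies. In this case $P_1$ vanishes on the whole line $x=x_0$ in $\C\mathrm P^1\times\C\mathrm P^1$, and this line splits off $R_{12}$, regarded as a form of bidegree $(4,4)$.
\end{rem}

\section{The resultant for the orthodiagonal anti-involutive type}\label{sec:oai}

\begin{thm}[Erofeev and Ivanov \cite{EI}]\label{thm:oai}
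For a Kokotsakis polyhedron of the OAI type, $R_{12}$ is a product of two polynomials of degree two in each variable. If the polyhedron exists in $\R^3$, the factors can be taken real. The same holds for the other three resultants.
\end{thm}

Up to a scaling of the variables, the factors below are those of \cite{EI}. We obtain them without expanding the resultant.

\begin{proof}
Constant factors do not matter, so we use the polynomials \eqref{eq:oai} as they stand. Put $p=x^2+\mu_1$ and $q=y^2+\mu_2$. Since $\lambda_2=-\lambda_1$, formula \eqref{eq:res} gives
\begin{equation}\label{eq:anti}
R_{12}=\lambda_1^2\left(4p^2q^2-n_1\mu_1x^2q^2-n_2\mu_2y^2p^2\right).
\end{equation}
We have $16=n_1+n_2$, $p^2-4\mu_1x^2=(x^2-\mu_1)^2$ and $q^2-4\mu_2y^2=(y^2-\mu_2)^2$. Hence
\[
\frac{4R_{12}}{\lambda_1^2}=n_1\big((x^2-\mu_1)(y^2+\mu_2)\big)^2+n_2\big((x^2+\mu_1)(y^2-\mu_2)\big)^2 .
\]
Over $\C$ this is a difference of two squares. Both of its factors contain the monomial $x^2y^2$, because their product contains $x^4y^4$.

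The factors can be taken real if $n_1n_2<0$. Otherwise $0<n_1,n_2<16$. One of $\lambda_1,\lambda_2$ is positive, say $\lambda_1$, and then $\mu_1>0$. For real $z,x$ we have $(z^2+\lambda_1)(x^2+\mu_1)\ge4\sqrt{\lambda_1\mu_1}\,|zx|$, while $|\nu_1|<4\sqrt{\lambda_1\mu_1}$. So $P_1=0$ has no real solutions, finite or infinite, and the polyhedron does not exist in $\R^3$.

Finally, relations \eqref{eq:oairel} impose the same conditions on every pair of adjacent vertices, so the argument applies to all four resultants.
\end{proof}

\section{Example}\label{sec:example}

This section is not used in the proofs. It shows that Theorem~\ref{thm:stachel} cannot be strengthened to the reducibility of a prescribed resultant. The example belongs to the well-known plane-symmetric family, see \cite{Sta}.

In the notation of the Appendix, take a rectangular base and $\alpha=\frac\pi2$ at all vertices. Let $(\beta,\gamma)=(\frac\pi3,\frac\pi2)$ at $A_1,A_4$ and $(\beta,\gamma)=(\frac\pi2,\frac\pi4)$ at $A_2,A_3$. This polyhedron has the flexion
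\[
\theta=\varphi\in\left(\tfrac\pi4,\tfrac{3\pi}4\right),\qquad \sin\varphi\sin\psi_1=\tfrac12,\qquad \sin\varphi\sin\psi_2=\cos\varphi ,
\]
and its first two equations are
\[
(z^2+1)(x^2+1)=8zx,\qquad (z^2-1)(y^2+1)=-4zy .
\]
Over $\C(z)$, the functions $x$ and $y$ generate the square roots of $z^4-14z^2+1$ and $z^4-6z^2+1$. These polynomials are square-free and coprime. Hence $y\notin\C(x,z)$ and, by the symmetry of the first equation, $z\notin\C(x)$. Both $z+z^{-1}$ and $z-z^{-1}$ lie in $\C(x,y)$, and therefore so does $z$. It follows that $y$ has degree four over $\C(x)$, so $R_{12}$ is irreducible over $\C(x)$. By \eqref{eq:anti},
\[
\tfrac14R_{12}=(x^4-14x^2+1)(y^2+1)^2+4(x^2+1)^2y^2 ,
\]
which has no factor depending on $x$ alone. Thus $R_{12}=R_{34}$ is irreducible. In agreement with Theorem~\ref{thm:stachel}, both $R_{14}$ and $R_{23}$ are divisible by $u-z$.

\section{Appendix: Bricard's equation}

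We include the classical derivation \cite{Bri}. Fix a vertex of the base. Let $e_1,e_2$ be the unit vectors along the two base edges leaving it, $m_1,m_2$ the outer unit normals to these edges in the base plane, and $N$ a unit normal to that plane. Let $\varphi,\psi$ be the exterior dihedral angles at the two edges, $\alpha,\gamma$ the planar angles of the faces attached to them, and $\beta$ the angle of the corner triangle. The faces are non-degenerate, so $\sin\alpha\sin\gamma\neq0$. The other two edges at the vertex have the directions
\[
v_1=\cos\alpha\;e_1+\sin\alpha\,(\cos\varphi\;m_1+\sin\varphi\;N),\qquad
v_2=\cos\gamma\;e_2+\sin\gamma\,(\cos\psi\;m_2+\sin\psi\;N).
\]
The triangle fits between them exactly when $\langle v_1,v_2\rangle=\cos\beta$. This condition has the form
\[
c_0+c_1\cos\varphi+c_2\cos\psi+c_3\cos\varphi\cos\psi+\sin\alpha\sin\gamma\,\sin\varphi\sin\psi=0
\]
with constants $c_j$. Substitute $t=\tan\frac\varphi2$, $w=\tan\frac\psi2$ and multiply by $(1+t^2)(1+w^2)$. The first four terms become a linear combination of $1,t^2,w^2,t^2w^2$, and the last one becomes $4\sin\alpha\sin\gamma\;tw$. Division by $2\sin\alpha\sin\gamma$ gives a Bricard polynomial.

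\end{document}
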